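\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\Gr{\mathcal{G}}
\newcommand\Sph{\mathbb{S}}
\newcommand\Gam{\Gamma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\sbt{\subset}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Minimal path density for sampling on lines]
{Minimal path density for sampling on straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


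\begin{abstract}
We find the minimal length per unit volume of a system of straight lines
in $\R^d$, in arbitrary directions, from which every function with a given
spectrum can be stably recovered. For convex spectra in the plane, parallel
lines are optimal. For $d \ge 3$ we solve the problem for all compact spectra,
and parallel lines are never optimal if the spectrum is strictly convex.
For a ball the answer is its volume divided by its diameter.
The results extend to $k$-dimensional flats with $2k<d$, and to hyperplanes.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Let $\Om \sbt \R^d$ be a compact set of positive measure, and let $PW(\Om)$
be the space of functions in $L^2(\R^d)$ with spectrum in $\Om$. Suppose that
such a function is measured by sensors which travel along straight lines.
How much length per unit volume is needed in order to recover the function
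in a stable way?

We pose the question for flats of any dimension $k$, where $1 \le k \le d-1$.
Let $\Gam$ be a countable system of $k$-dimensional flats (affine subspaces),
and let $\sigma_\Gam$ be the sum of the $k$-dimensional Lebesgue measures on
these flats. We say that $\Gam$ is a \emph{sampling system} for $PW(\Om)$ if
there are $c_1,c_2>0$ such that
\begin{equation}
\label{eq:samp}
c_1 \|F\|^2 \le \int |F|^2 \, d\sigma_\Gam \le c_2 \|F\|^2,
\quad F \in PW(\Om).
\end{equation}
The lower density of $\Gam$, known as its \emph{path density} when $k=1$, is
\[
D^-(\Gam) = \liminf_{r \to \infty} \, \inf_{x \in \R^d}
\frac{\sigma_\Gam(B(x,r))}{|B(x,r)|}.
\]
We wish to compute
\[
m_k(\Om) := \inf \big\{ D^-(\Gam) : \text{$\Gam$ is a sampling system of
$k$-flats for $PW(\Om)$} \big\}.
\]

For sampling at points the critical density is $|\Om|$, by Landau's theorem
\cite{Lan67}. The problem of minimizing the path density was raised by
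Unnikrishnan and Vetterli \cite{UV13a}, \cite{UV13b}, who studied, among other
configurations, unions of families of equally spaced parallel lines or
hyperplanes. Gr\"ochenig, Romero, Unnikrishnan and Vetterli \cite{GRUV15}
settled the two extreme cases for symmetric convex $\Om$. If all the lines
are required to be parallel, then the optimal density is the smallest
volume of a central hyperplane section of $\Om$. If arbitrary curves are
allowed, then the infimum is zero, unless the stability constants are
prescribed in advance. Later work treats spirals and other planar curves
\cite{JNR21}, \cite{RUZ23}, and gives sufficient conditions for sampling on
hypersurfaces \cite{JM22}.

To our knowledge the case of straight lines in arbitrary directions has
remained open, and it was not known whether anything can be gained by
using more than one direction.

\subsection{}
In this paper we solve the problem for straight lines. For a ball the answer
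is the following:

\begin{thm}
\label{thm:ball}
Let $\Om \sbt \R^d$ be a ball of radius $\rho$, where $d \ge 3$. Then
\[
m_1(\Om) = \frac{|\Om|}{2\rho}.
\]
More generally, if $2k<d$ then $m_k(\Om) = (\omega_d/\omega_k) \rho^{d-k}$,
where $\omega_n$ is the volume of the unit ball in $\R^n$.
\end{thm}

The optimal density for parallel lines is $\omega_{d-1}\rho^{d-1}$. Hence in
$\R^3$ exactly one third of the length can be saved, and in high dimensions
the two densities differ by a factor of order $\sqrt{d}$.

To state the general result, let $\Gr$ be the Grassmannian of $k$-dimensional
linear subspaces of $\R^d$, and let $\pi_E$ be the orthogonal projection onto
$E \in \Gr$. The symbol $|\cdot|$, applied to a set, stands for Lebesgue
measure of the appropriate dimension. A finite positive measure $\mu$ on
$\Gr$ will be called \emph{admissible} for $\Om$ if
\begin{equation}
\label{eq:hall}
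|U| \le \int_{\Gr} |\pi_E (U)| \, d\mu(E)
\quad \text{for every compact set $U \sbt \Om$.}
\end{equation}
Our main result is:

\begin{thm}
\label{thm:main}
Let $\Om \sbt \R^d$ be a compact set of positive measure, and let $2k<d$. Then
\[
m_k(\Om) = \min \{ \mu(\Gr) : \text{$\mu$ is admissible for $\Om$} \}.
\]
This value can be approached by periodic sampling systems.
\end{thm}

In fact we describe all the ways in which the flats of a sampling system can
be distributed among the directions: condition \eqref{eq:hall} is necessary,
and up to an arbitrarily small error it is sufficient (Theorems \ref{thm:nec}
and \ref{thm:suf}). One consequence is that the gain seen in
Theorem \ref{thm:ball} is a general phenomenon:

\begin{cor}
\label{cor:strict}
Let $\Om \sbt \R^d$ be a strictly convex body, and let $2k<d$. Then
$m_k(\Om)$ is strictly smaller than the infimum of $D^-(\Gam)$ over the
sampling systems which consist of parallel $k$-flats.
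\end{cor}

The condition $2k<d$ says that two flats in general position do not meet.
It fails for lines in the plane, and there the answer is different:

\begin{thm}
\label{thm:hyper}
Let $\Om \sbt \R^d$, $d \ge 2$, be a convex body. Then $m_{d-1}(\Om)$ is equal to
the minimal width of $\Om$. This value can be approached by systems of
equally spaced parallel hyperplanes.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:hyper} together determine $m_1(\Om)$ for
every convex body in every dimension $d \ge 2$. We do not determine $m_k(\Om)$
in the remaining range $d/2 \le k \le d-2$.

\subsection{}
Our method resembles the construction of Riesz bases of exponentials for
zonotopes due to Debernardi and Lev \cite{DL22}. They cut the spectrum into
\emph{cylindric sets}, whose sections in one direction have a fixed size but
an arbitrary position. Each such set is determined by the samples on one
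family of parallel hyperplanes. Division by the sine function which vanishes
on this family makes the resulting system triangular, and a perturbation of
the frequencies puts the different families in general position.

We too assign a cylindric piece of the spectrum to each
direction. Since a family of lines in $\R^3$ is not the zero set of a sine
function, the division step is not available. We let a transportation problem
choose the pieces, and use its dual variables as weights which decouple
them. The inequality $2k<d$ is what ensures that only a negligible part of the
spectrum is left unassigned. For hyperplanes the sine factors are
present, and we use them to show that no gain is possible.

Several ideas are borrowed. Theorem \ref{thm:ball} is an analytic
counterpart of the theorem of Hartshorne and Hirschowitz \cite{HH82}, that
general lines in $\mathbb{P}^n$, $n \ge 3$, impose the expected number of
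conditions on forms of a given degree. Bounding a generic rank from below by
means of monomial weights is a known technique, see Draisma \cite{Dra08}. The
reduction of periodic sampling to finitely many generic matrices is as in
\cite{Kol15}. The proof of the necessary condition adapts the approach of
Nitzan and Olevskii \cite{NO12} to Landau's theorem.


\section{Preliminaries}

\subsection{Paley--Wiener spaces}
For a compact set $U \sbt \R^d$, the space $PW(U)$ consists of the functions
\[
F(\xi) = \int_U f(x) \, e^{-2\pi i \dotprod{\xi}{x}} \, dx, \quad f \in L^2(U),
\]
with the norm of $L^2(\R^d)$. It is invariant under translations, and
$|F(\xi)|^2 \le |U| \, \|F\|^2$.

The \emph{direction} of a flat $L = t+E$, $E \in \Gr$, is the subspace $E(L)=E$.
By Fubini's theorem, the function $s \mapsto F(t+s)$ on $E$ is the Fourier
transform of a square integrable function supported on $\pi_E(U)$.
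The Cauchy--Schwarz inequality and Plancherel's theorem in $E$ thus give:

\begin{prop}
\label{prop:restr}
If $F \in PW(U)$ and $\gamma$ is a point on a flat $L$ with direction $E$, then
$|F(\gamma)|^2 \le |\pi_E(U)| \int_L |F|^2$.
\end{prop}

\subsection{Directions}
We define the distance between $E, E' \in \Gr$ to be the minimum of
$\|O - \mathrm{Id}\|$ over the orthogonal maps $O$ such that $OE=E'$. With this
metric $\Gr$ is compact. We have $O \pi_E = \pi_{E'} O$, so if the distance is
at most $h$ and $U \sbt B(0,R)$, then for a suitable $O$
\begin{equation}
\label{eq:rot}
O(\pi_E(U)) \sbt \pi_{E'}(U) + B(0,Rh).
\end{equation}
(Balls are closed unless stated otherwise.) In particular, for compact $U$
the function $E \mapsto |\pi_E(U)|$ is upper semicontinuous. Consequently
\begin{equation}
\label{eq:usc}
\limsup_{n \to \infty} \int |\pi_E(U)| \, d\mu_n(E) \le \int |\pi_E(U)| \, d\mu(E)
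\end{equation}
whenever $\mu_n \to \mu$ weakly.

Let $\Gam$ be a sampling system. If we apply the upper bound in
\eqref{eq:samp} to the translates of a function which does not vanish at the
origin, we find that
\begin{equation}
\label{eq:tb}
\sup_{x \in \R^d} \sigma_\Gam(B(x,1)) < \infty.
\end{equation}
A measure $\mu$ on $\Gr$ is called a \emph{direction distribution} of $\Gam$ if
there are balls $B_n$, with radii tending to infinity, such that
\begin{equation}
\label{eq:dd}
\frac{1}{|B_n|} \sum_{L \in \Gam} |L \cap B_n| \, \delta_{E(L)} \to \mu
\quad \text{weakly.}
\end{equation}
By \eqref{eq:tb} and compactness, $\Gam$ has a direction distribution of
total mass $D^-(\Gam)$.

\subsection{Periodic systems}
A subspace $E \in \Gr$ is \emph{rational} if it is spanned by integer vectors.
The rational subspaces are dense in $\Gr$. If $E$ is rational then so is
$E^\perp$, and the lattices $\Z^d \cap E$ and $\Z^d \cap E^\perp$ have the same
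covolume, which we denote by $v(E)$. The cosets of $\Z^d \cap E^\perp$ in
$\Z^d$ will be called the \emph{sections} of $E$.

For rational $E$, a point $t \in \R^d$ and a positive integer $N$, let
$\Gam(t,E,N)$ be the system of the distinct flats $t+Nn+E$, $n \in \Z^d$.
Its density is $v(E)N^{k-d}$. A \emph{periodic system} is a finite union of
such systems with a common $N$.

We write $Q_N = [0,1/N)^d$, and $z^a = z_1^{a_1} \cdots z_d^{a_d}$ for
$z \in (\C \setminus \{0\})^d$, $a \in \Z^d$. The unit circle is denoted by $\T$.

\begin{prop}
\label{prop:pars}
Let $\Gam = \Gam(t,E,N)$, and let $z \in \T^d$ be the point with coordinates
$e^{-2\pi i t_l/N}$, $1 \le l \le d$. If $F$ is the Fourier transform of a
compactly supported $f \in L^2(\R^d)$, then
\[
\int |F|^2 \, d\sigma_\Gam = v(E) N^{k-d} \int_{Q_N}
\sum_{S} \Big| \sum_{a \in S} f(x+a/N) \, z^a \Big|^2 dx,
\]
where $S$ goes through the sections of $E$.
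\end{prop}

\begin{proof}
Parseval's identity in $L^2(Q_N)$ gives
\[
\sum_{n \in \Z^d} |F(\xi+Nn)|^2 = N^{-d} \int_{Q_N}
\Big| \sum_{a \in \Z^d} f(x+a/N) \, e^{-2\pi i \dotprod{\xi}{a}/N} \Big|^2 dx.
\]
Put $\xi = t+s$, and integrate over $s$ in a fundamental domain of the
lattice $N(\Z^d \cap E)$ in $E$, whose volume is $v(E)N^k$. The functions
$s \mapsto e^{-2\pi i \dotprod{s}{a}/N}$ coincide for two points $a$ in the same
section, and otherwise they are orthogonal.
\end{proof}

\subsection{Coordinate projections}
We will use the following consequence of the Loomis--Whitney inequality.

\begin{prop}[see \cite{LW49}]
\label{prop:lw}
Every compact set $U \sbt \R^d$ satisfies
$|U|^{k/d} \le \sum_E |\pi_E(U)|$, where $E$ goes through the $k$-dimensional
coordinate subspaces.
\end{prop}

Let $\mu_0$ be the sum of the unit masses at these subspaces. It follows that
$|\Om|^{1-k/d}\mu_0$ is admissible for $\Om$. By \eqref{eq:usc} a weak limit of
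admissible measures is admissible, so the minimum in Theorem \ref{thm:main} exists.

\subsection{Flows}
The next statement is the weighted form of Hall's marriage theorem.

\begin{prop}[see \cite{Gal57}]
\label{prop:gale}
Consider a finite bipartite graph, with a nonnegative \emph{supply} at each
left vertex and a nonnegative \emph{capacity} at each right vertex. Assume
that the total supply of any set of left vertices does not exceed the total
capacity of its neighbors. Then there are nonnegative weights on the edges
whose sum at each left vertex is equal to its supply, and whose sum at each
right vertex is at most its capacity.
\end{prop}


\section{The necessary condition}

In this section there is no restriction on $k$.

\begin{thm}
\label{thm:nec}
Let $\Gam$ be a sampling system for $PW(\Om)$. Then every direction
distribution of $\Gam$ is admissible for $\Om$.
\end{thm}

\begin{proof}
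Fix a compact set $U \sbt \Om$ of positive measure, and write
$\sigma = \sigma_\Gam$. By \eqref{eq:samp}, the formula
$\dotprod{TF}{G} = \int F \, \overline{G} \, d\sigma$ defines a positive, bounded and
invertible operator $T$ on $PW(U)$. Let $K_\xi$ be the reproducing kernel of
$PW(U)$ at the point $\xi$, and let $G_\xi = T^{-1}K_\xi$. Then
$K_\xi(\gamma) = \kappa(\gamma-\xi)$, where $\kappa \in L^2(\R^d)$ is the Fourier
transform of the indicator function of $U$. Also $\|K_\xi\|^2 = |U|$, and
\[
K_\xi(\gamma) = \overline{K_\gamma(\xi)}, \qquad
G_\xi(\gamma) = \overline{G_\gamma(\xi)}.
\]

First we claim that
\begin{equation}
\label{eq:diag}
0 \le G_\gamma(\gamma) \le |\pi_{E(L)}(U)|, \quad \gamma \in L, \quad L \in \Gam.
\end{equation}
Indeed, $\int |G_\gamma|^2 d\sigma = \dotprod{G_\gamma}{TG_\gamma}
= \dotprod{G_\gamma}{K_\gamma} = G_\gamma(\gamma)$. So by Proposition \ref{prop:restr}
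we have $G_\gamma(\gamma)^2 \le |\pi_{E(L)}(U)| \, G_\gamma(\gamma)$, which
proves the claim.

Next, let $H(\xi,\gamma) = G_\gamma(\xi) \overline{K_\gamma(\xi)}$. Then
\[
\int H(\xi,\gamma) \, d\xi = G_\gamma(\gamma), \qquad
\int H(\xi,\gamma) \, d\sigma(\gamma) = \dotprod{TK_\xi}{G_\xi} = |U|.
\]
Hence for any ball $B$ of radius $r \ge 1$,
\begin{equation}
\label{eq:cross}
|U| \, |B| - \int_B G_\gamma(\gamma) \, d\sigma(\gamma)
= \iint_{\xi \in B, \, \gamma \notin B} H \, d\xi \, d\sigma
- \iint_{\xi \notin B, \, \gamma \in B} H \, d\xi \, d\sigma.
\end{equation}
The integrals $\int |G_\gamma(\xi)|^2 d\xi$ and
$\int |G_\gamma(\xi)|^2 d\sigma(\gamma)$ are bounded by a constant, and
$\sigma(B) \le Cr^d$ by \eqref{eq:tb}. So the integral of $|G_\gamma(\xi)|^2$ over
each of the two regions in \eqref{eq:cross} is $O(r^d)$. The integral of
$|K_\gamma(\xi)|^2$ over each of them is at most
\[
\int |\kappa(y)|^2 \, \sigma\big(B \,\triangle\, (B+y)\big) \, dy
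\le C r^d \int |\kappa(y)|^2 \min\Big\{1, \frac{1+|y|}{r}\Big\} \, dy = o(r^d),
\]
where we used \eqref{eq:tb} and dominated convergence. By the Cauchy--Schwarz
inequality, \eqref{eq:cross} is $o(r^d)$ uniformly in the center of $B$.
Together with \eqref{eq:diag} this yields
\[
|U| \le \frac1{|B|} \sum_{L \in \Gam} |L \cap B| \, |\pi_{E(L)}(U)| + o(1),
\quad r \to \infty.
\]
We apply this to the balls in \eqref{eq:dd}, and obtain \eqref{eq:hall}
from \eqref{eq:usc}.
\end{proof}


\section{Cylindric sets in the integer lattice}

\subsection{}
Proposition \ref{prop:pars} leads to finite systems of linear equations.
Let $E_1,\dots,E_m$ be rational subspaces, let $n_1, \dots, n_m$ be positive
integers, and let $z_{j,i}$ ($1 \le j \le m$, $1 \le i \le n_j$) be points in
$(\C \setminus \{0\})^d$. For a finite set $A \sbt \Z^d$ we consider the system
\begin{equation}
\label{eq:sys}
\sum_{a \in A \cap S} c_a \, z_{j,i}^{\,a} = 0
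\quad \text{for all $j$, $i$ and all sections $S$ of $E_j$,}
\end{equation}
in the unknowns $\{c_a\}$, $a \in A$.

\begin{definition}
A finite set $A \sbt \Z^d$ is \emph{$(E,n)$-cylindric} if every section of $E$
contains at most $n$ points of $A$.
\end{definition}

This is a discrete version of the notion in \cite[Section 3]{DL22}. As there,
the position of the points within each section is arbitrary.

\begin{lem}
\label{lem:cyl}
Let $A$ be $(E,n)$-cylindric. Then there are $\zeta_1,\dots,\zeta_n$ in
$(\C \setminus \{0\})^d$ such that for each section $S$ of $E$, the matrix
$(\zeta_i^{\,a})$, with rows $1 \le i \le n$ and columns $a \in A \cap S$, has
linearly independent columns.
\end{lem}

\begin{proof}
If $A \cap S$ has $l$ points, $1 \le l \le n$, then the minor formed by the
first $l$ rows is a sum of $l!$ distinct monomials with coefficients $\pm 1$.
So it is a nonzero Laurent polynomial in $\zeta_1,\dots,\zeta_n$. We choose a
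point at which none of these finitely many polynomials vanishes.
\end{proof}

The next lemma is the main step of the construction. It says that a set
which can be shared fractionally between several directions behaves like a
disjoint union of independent cylindric sets, apart from a part of lower order.

\begin{lem}
\label{lem:rank}
Assume that $2k<d$. There is a constant $C$, depending only on $E_1,\dots,E_m$,
with the following property. Let $A \sbt \Z^d \cap [-M,M]^d$, $M \ge 1$, and suppose
that there are numbers $w_j(a) \ge 0$ such that
\begin{equation}
\label{eq:frac}
\sum_{j=1}^m w_j(a) = 1 \quad (a \in A), \qquad
\sum_{a \in A \cap S} w_j(a) \le n_j \quad (\text{$S$ a section of $E_j$}).
\end{equation}
Then for almost every choice of the points $z_{j,i}$ in $\T^d$, the space of
solutions of \eqref{eq:sys} has dimension at most $CM^{d-1}$.
\end{lem}

\subsection{}
\emph{Proof of Lemma \ref{lem:rank}}.
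Since $2k<d$, for each pair $j<l$ the rational subspace
$E_j^\perp \cap E_l^\perp$ contains a nonzero integer vector $v_{jl}$. We choose
$y_1,\dots,y_m \in \R^d$ such that
\begin{equation}
\label{eq:skew}
\dotprod{y_j - y_l}{v_{jl}} \ne 0, \quad j<l.
\end{equation}

Among all the nonnegative solutions of \eqref{eq:frac}, take one which
minimizes
\[
\sum_{j} \sum_{a \in A} w_j(a) \dotprod{y_j}{a}.
\]
By linear programming duality and complementary slackness (see
\cite[Chapter 7]{Sch86}), there are real functions $\alpha, \beta_1,\dots,\beta_m$
on $A$, where $\beta_j$ is constant on each section of $E_j$, such that
\begin{equation}
\label{eq:dual}
\dotprod{y_j}{a} + \beta_j(a) \ge \alpha(a),
\quad \text{with equality whenever $w_j(a)>0$.}
\end{equation}
For each $a \in A$ equality holds for at least one $j$. Let $A_0$ be the set of
points at which it holds for more than one $j$. For $1 \le j \le m$, let $A_j$ be
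the set of points at which it holds for $j$ only. Then $w_j = 1$ on $A_j$, so
$A_j$ is $(E_j,n_j)$-cylindric by \eqref{eq:frac}.

We claim that $A_0$ is small. Fix $j<l$. Both $\beta_j$ and $\beta_l$ are
constant on every line parallel to $v_{jl}$. Hence, by \eqref{eq:skew}, the equation
\[
\dotprod{y_j}{a} + \beta_j(a) = \dotprod{y_l}{a} + \beta_l(a)
\]
has at most one solution $a \in A$ on such a line. If the line meets $A$, then
it contains an integer point $a \in [-M,M]^d$ with $a+v_{jl} \notin [-M,M]^d$.
So there are $O(M^{d-1})$ such lines, and summing over $j<l$ we get
\begin{equation}
\label{eq:ties}
\# A_0 \le CM^{d-1}.
\end{equation}

Now let $\zeta_{j,1},\dots,\zeta_{j,n_j}$ be the points given by
Lemma \ref{lem:cyl} for the set $A_j$. For $\tau>0$, define $z_{j,i}$ by
multiplying the coordinates of $\zeta_{j,i}$ by $\tau$ raised to the corresponding
coordinates of $y_j$. Then
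$z_{j,i}^{\,a} = \zeta_{j,i}^{\,a} \, \tau^{\dotprod{y_j}{a}}$.
Consider the matrix of \eqref{eq:sys}, with rows $(j,i,S)$, $A \cap S \neq \emptyset$,
and keep only the columns $a \in A \setminus A_0$. Multiply the row $(j,i,S)$ by
$\tau^{\beta_j(S)}$, where $\beta_j(S)$ is the value of $\beta_j$ on $A \cap S$, and
multiply the column $a$ by $\tau^{-\alpha(a)}$. This does not change the rank. The
entry in the row $(j,i,S)$ and the column $a$ is now zero if $a \notin S$, and
otherwise it is
\[
\zeta_{j,i}^{\,a} \; \tau^{\dotprod{y_j}{a} + \beta_j(a) - \alpha(a)}.
\]
As $\tau \to 0$ this tends to $\zeta_{j,i}^{\,a}$ if $a \in A_j$, and to zero if
$a \notin A_j$, by \eqref{eq:dual}. The limit is a block diagonal matrix with one
block for each pair $(j,S)$, and the columns of each block are linearly
independent. Hence for small $\tau$ the rank is $\#(A \setminus A_0)$.

We conclude that some minor of order $\#(A \setminus A_0)$ in the matrix of
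\eqref{eq:sys} is a nonzero Laurent polynomial in the points $z_{j,i}$. Such a
polynomial is nonzero almost everywhere on the product of the tori $\T^d$.
At the points where it is nonzero, the space of solutions has dimension at most
$\#A_0$. So the lemma follows from \eqref{eq:ties}.
\qed


\section{Decomposition of the spectrum}

\subsection{}
In order to apply Lemma \ref{lem:rank} we need to share the spectrum between
finitely many rational directions. The next lemma does this with continuous
weights, and on a neighborhood of $\Om$.

\begin{lem}
\label{lem:dec}
Let $\mu$ be admissible for $\Om$, and let $\mathcal{U}$ be a weakly open
neighborhood of $\mu$. Then there exist $\eta>0$, rational subspaces
$E_1,\dots,E_m \in \Gr$, positive numbers $\mu_1,\dots,\mu_m$, and nonnegative,
continuous, compactly supported functions $p_1,\dots,p_m$ on $\R^d$, such that:
\begin{enumerate}
\item \label{dec:i} $\sum_j p_j = 1$ on $\Om + B(0,\eta)$;
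\item \label{dec:ii} $\sup_{x} \int_{x+E_j^\perp} p_j < \mu_j$ for each $j$;
\item \label{dec:iii} the measure $\sum_j \mu_j \delta_{E_j}$ belongs to $\mathcal{U}$.
\end{enumerate}
\end{lem}

\subsection{}
\emph{Proof of Lemma \ref{lem:dec}}.
Let $\Om' = \Om + B(0,2\eta)$ and $\eps = |\Om' \setminus \Om|^{1-k/d}$. If
$U \sbt \Om'$ is compact, then by Proposition \ref{prop:lw}
\[
|U| \le |U \cap \Om| + \eps \, |U|^{k/d}
\le \int |\pi_E(U)| \, d(\mu + \eps \mu_0)(E).
\]
So $\mu' := \mu + \eps\mu_0$ is admissible for $\Om'$. Since $\Om$ is compact,
$\eps \to 0$ as $\eta \to 0$. We fix $\eta$ such that $\mu' \in \mathcal{U}$, and
fix $R$ such that $\Om' \sbt B(0,R)$.

Let $h>0$ be small. Partition $\Gr$ into finitely many Borel sets $\Gr_j$, each
within distance $h$ of a rational subspace $E_j$. We discard the indices
with $\mu'(\Gr_j)=0$, and write $\pi_j = \pi_{E_j}$. Partition each $E_j$ into
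cubes $I$ of side $h$. Also partition $\R^d$ into cubes of side $h$, and call their
intersections with $\Om'$, when of positive measure, the \emph{pieces} $Q$.

We form a bipartite graph by joining $Q$ with the pair $(j,I)$ whenever $I$ meets
$\pi_j(\overline{Q}) + B(0,Rh)$. Give $Q$ the supply $|Q|$, and give $(j,I)$ the
capacity $\mu'(\Gr_j)h^k$. Take any set of pieces, let $U$ be the closure of
their union, and let $N_j$ be the number of their neighbors of the form $(j,I)$.
By \eqref{eq:rot} we have $|\pi_E(U)| \le N_j h^k$ for all $E \in \Gr_j$. Hence
\[
|U| \le \sum_j \mu'(\Gr_j) N_j h^k.
\]
So Proposition \ref{prop:gale} applies, and provides weights $w(Q,j,I)$ on the
edges. Define
\[
q_j = \sum_{Q,I} \frac{w(Q,j,I)}{|Q|} \, \mathbf{1}_Q, \qquad p_j = q_j * \varphi,
\]
where $\varphi$ is a smooth, nonnegative, radial function supported in
$B(0,\eta)$, with integral $1$, chosen independently of $h$. Then
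$\sum_j q_j = \mathbf{1}_{\Om'}$ a.e., which gives \eqref{dec:i}.

For $y \in E_j$ let $\psi(y) = \int_{y+E_j^\perp} \varphi$. This is a smooth,
compactly supported, radial function on $E_j$ with integral $1$, whose profile
does not depend on $j$ or $h$. If $Q$ is joined with $(j,I)$, then $\pi_j(Q)$
lies within distance $C_1h$ of $I$, where $C_1$ depends only on $d$ and $R$.
Therefore
\[
\int_{y+E_j^\perp} p_j = \int q_j(x) \, \psi(y - \pi_j x) \, dx
\le \mu'(\Gr_j) \, h^k \sum_I \; \max_{\operatorname{dist}(s,I) \le C_1h} \psi(y-s).
\]
Since $\psi$ is Lipschitz and compactly supported, the right hand side is at most
$(1+C_2h)\mu'(\Gr_j)$, with $C_2>0$ independent of $y$, $j$ and $h$. So
\eqref{dec:ii} holds with $\mu_j = (1+2C_2h)\mu'(\Gr_j)$. Finally, the measure
$\sum_j \mu_j \delta_{E_j}$ tends weakly to $\mu'$ as $h \to 0$, and hence
\eqref{dec:iii} holds if $h$ is small enough.
\qed


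\section{Construction of sampling systems}

\subsection{}
We can now prove the converse to Theorem \ref{thm:nec}.

\begin{thm}
\label{thm:suf}
Let $\Om \sbt \R^d$ be a compact set of positive measure, let $2k<d$, and let
$\mu$ be admissible for $\Om$. Then every weak neighborhood of $\mu$ contains
the direction distribution of a periodic sampling system for $PW(\Om)$.
\end{thm}

\begin{proof}
Let $\mathcal{U}$ be an open neighborhood of $\mu$, and let $\eta$, $E_j$, $\mu_j$, $p_j$
be given by Lemma \ref{lem:dec}. These will remain fixed. For a large integer
$N$ put
\[
n_j = \lfloor \mu_j N^{d-k} / v(E_j) \rfloor,
\]
and consider the periodic system
\[
\Gam = \bigcup_{j=1}^m \bigcup_{i=1}^{n_j} \Gam(t_{j,i},E_j,N),
\]
where the points $t_{j,i}$ are yet to be chosen. Its direction distribution is
$\sum_j n_j v(E_j) N^{k-d} \delta_{E_j}$, which belongs to $\mathcal{U}$ for all
large $N$. Let $z_{j,i} \in \T^d$ correspond to $t_{j,i}$ as in
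Proposition \ref{prop:pars}.

For $x \in Q_N$ define
\[
A(x) = \{a \in \Z^d : x + a/N \in \Om\}, \qquad
A'(x) = \{a \in \Z^d : x + a/N \in \Om + B(0,\eta)\}.
\]
All these sets lie in a cube $[-M,M]^d$ with $M = O(N)$. In particular, for each
$N$ there are only finitely many of them.

The Riemann sums
\[
v(E_j) N^{k-d} \sum_{a \in \Z^d \cap E_j^\perp} p_j(y + a/N)
\]
converge to $\int_{y+E_j^\perp} p_j$ uniformly in $y \in \R^d$. So by properties
\eqref{dec:i} and \eqref{dec:ii} in Lemma \ref{lem:dec}, if $N$ is large then
for every $x \in Q_N$ the numbers $w_j(a) = p_j(x+a/N)$ satisfy \eqref{eq:frac} on
the set $A'(x)$. By Lemma \ref{lem:rank} we can choose the points $t_{j,i}$ so
that, for all $x \in Q_N$, the solutions of \eqref{eq:sys} on $A'(x)$ form a space of
dimension at most $CN^{d-1}$. Here $C$ does not depend on $N$.

We claim that if $N$ is large, then on the smaller set $A(x)$ the system
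\eqref{eq:sys} has only the zero solution. Suppose that $\{c_a\}$ is a nonzero
solution, and extend it by zero to $\Z^d$. For $b \in \Z^d$, $|b| \le \eta N$,
the shifted sequence $\{c_{a-b}\}$ is supported on $A'(x)$. It also solves
\eqref{eq:sys}, because
\[
\sum_{a \in S} c_{a-b} \, z^a = z^b \sum_{a \in S-b} c_a \, z^a
\]
and $S-b$ is again a section. The shifts of a nonzero, finitely supported
sequence are linearly independent. So the space of solutions on $A'(x)$ has
dimension at least $\#\{b \in \Z^d : |b| \le \eta N\}$, which is of order $N^d$.
For large $N$ this is a contradiction, and the claim follows.

Fix such an $N$. As there are finitely many sets $A(x)$, there exist
$c_1,c_2>0$ such that
\[
c_1 \sum_{a} |c_a|^2 \le \sum_{j,i} v(E_j) N^{k-d} \sum_S
\Big| \sum_{a \in S} c_a \, z_{j,i}^{\,a} \Big|^2 \le c_2 \sum_{a} |c_a|^2
\]
for every $x \in Q_N$ and every sequence supported on $A(x)$. Given
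$f \in L^2(\Om)$, we apply this with $c_a = f(x+a/N)$ and integrate over $Q_N$. By
Proposition \ref{prop:pars} the result is \eqref{eq:samp}.
\end{proof}

\begin{remark*}
The proof shows that almost every choice of the points $t_{j,i}$ will do.
Also, in Proposition \ref{prop:pars} the integral over $s$ may be replaced by an
average over a sufficiently fine finite subgroup of $E/N(\Z^d \cap E)$, since only
finitely many characters are involved. So the flats of $\Gam$ contain a discrete
set of stable sampling, which is the form in which sampling is required in
\cite{GRUV15}.
\end{remark*}

\subsection{}
\emph{Proof of Theorem \ref{thm:main}}.
A sampling system $\Gam$ has a direction distribution of mass $D^-(\Gam)$, and this
measure is admissible by Theorem \ref{thm:nec}. Conversely, the density of a
periodic system is the mass of its direction distribution. So by
Theorem \ref{thm:suf} the mass of any admissible measure is a limit of
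densities of periodic sampling systems.
\qed

\subsection{}
\emph{Proof of Theorem \ref{thm:ball}}.
By translation and dilation we may assume that $\Om = B(0,1)$. Taking $U = \Om$
in \eqref{eq:hall} shows that every admissible measure has mass at least
$\omega_d/\omega_k$. We will check that the rotation invariant measure $\mu$ with
this mass is admissible.

Choose $E \in \Gr$ at random according to the invariant probability measure.
Given $E$, choose $Y$ uniformly in the unit ball of $E$. Then choose $Z$ uniformly
on the sphere in $E^\perp$ determined by the condition $|Y+Z| = |Y|^{k/d}$. This is
possible since $|Y|^{k/d} \ge |Y|$. The point $X = Y+Z$ has a rotation invariant
distribution, and $|X|^d = |Y|^k$ is uniformly distributed in $[0,1]$. So $X$ is
uniformly distributed in $\Om$. Since $Y = \pi_E X$, for any compact
$U \sbt \Om$ we get
\[
\frac{|U|}{\omega_d} = \mathbb{P}(X \in U) \le \mathbb{P}(Y \in \pi_E(U))
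= \frac{1}{\omega_d} \int |\pi_E(U)| \, d\mu(E).
\]
The assertion now follows from Theorem \ref{thm:main}.
\qed

\subsection{}
\emph{Proof of Corollary \ref{cor:strict}}.
For $E \in \Gr$ and $y \in E$ let $a_E(y) = |\Om \cap (y+E^\perp)|$, and let
$s(E) = \max_y a_E(y)$. This maximum is attained at a single point. Indeed, the
Minkowski average of two different maximal slices has measure at least $s(E)$ by
the Brunn--Minkowski inequality. By strict convexity it lies in the interior
of $\Om$, so the slice which contains it would have measure greater than $s(E)$.

The maximum point is interior to $\pi_E(\Om)$, and $a_E$ is continuous there. If a
sampling system $\Gam$ consists of flats with direction $E$, then
$D^-(\Gam)\delta_E$ is admissible by Theorem \ref{thm:nec}. Applying \eqref{eq:hall} to
the part of $\Om$ which lies over a small ball around the maximum point, we obtain
$D^-(\Gam) \ge s(E)$.

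The function $s(E)$ is continuous. To see this, place the origin inside $\Om$, and
note that $(1-\eps)\Om \sbt O\Om \sbt (1+\eps)\Om$ for all orthogonal maps $O$
close enough to the identity. Let $E$ be a point where $s(E)$ attains its minimal
value $s$. It remains to find an admissible measure of mass less than $s$.

Choose $E' \in \Gr$, $E' \sbt E^\perp$. Let $0<\eps<s/2$ and
$T_\eps = \{y \in E : a_E(y) > s-\eps\}$, so that $|T_\eps| \to 0$ as $\eps \to 0$.
Let $U \sbt \Om$ be compact. If every slice $U \cap (y+E^\perp)$ has measure at most
$s-\eps$, then $|U| \le (s-\eps)|\pi_E(U)|$. Otherwise some slice has measure
greater than $s/2$, and then
\[
|\pi_{E'}(U)| \ge c := \tfrac12 \, s \, (\operatorname{diam} \Om)^{2k-d},
\qquad |U| \le (s-\eps)|\pi_E(U)| + \eps |T_\eps|.
\]
In both cases \eqref{eq:hall} holds for the measure
$(s-\eps)\delta_E + c^{-1}\eps|T_\eps| \, \delta_{E'}$. Its mass is less than $s$
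when $\eps$ is small.
\qed


\section{Hyperplanes and products of sines}

\subsection{}
In this section $k=d-1$, and $\Om$ is a convex body of minimal width $w$. Equivalently,
$w$ is the radius of the largest ball centered at the origin and contained in
$\Om-\Om$. So $\Om$ contains a translate of every segment of length $w$.

One half of Theorem \ref{thm:hyper} is well known. Take $u \notin \Om-\Om$ with
$|u|$ arbitrarily close to $w$, and let $\Gam$ consist of the hyperplanes
$\{\xi : \dotprod{u}{\xi} = n\}$, $n \in \Z$. Its density is $|u|$. The sets $\Om+nu$
are disjoint, so Parseval's identity gives $\int |F|^2 d\sigma_\Gam = |u| \, \|F\|^2$
for $F \in PW(\Om)$. Hence $m_{d-1}(\Om) \le w$.

For the other half we first locate large regions in which the hyperplanes are
evenly spread. Let $\Sph$ be the unit sphere in $\R^d$, and fix a unit normal
$\nu_L \in \Sph$ for each $L \in \Gam$. Given $x \in \R^d$ and $r>0$, write $L$ as
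$\{\xi : \dotprod{\nu_L}{\xi-x} = r t_L\}$, and define a measure on $\Sph \times \R$ by
\[
\vartheta_{x,r} = \frac1r \sum_{L \in \Gam} \delta_{(\nu_L,t_L)}.
\]

\begin{lem}
\label{lem:equi}
Let $\Gam$ be a system of hyperplanes satisfying \eqref{eq:tb}. Then there are
points $x_n$, radii $r_n \to \infty$, and a measure $\mu$ on $\Sph$ with
$\mu(\Sph) \le D^-(\Gam)$, such that $\vartheta_{x_n,r_n}$ converges vaguely to
$\mu \times dt$.
\end{lem}

\begin{proof}
Define measures $\sigma_{x,r}$ on $\R^d \times \Sph$ by
\[
\int \Phi \, d\sigma_{x,r} = r^{-d} \sum_{L \in \Gam}
\int_L \Phi\Big(\frac{\xi-x}{r}, \nu_L\Big) \, d\xi.
\]
Let $\mathcal{M}$ be the set of their vague limits along sequences with $r \to \infty$,
where the points $x$ are arbitrary. This set is vaguely closed. It is also
invariant under translations and under dilations (normalized as above) in the
first variable. By \eqref{eq:tb}, every element of $\mathcal{M}$ has the form
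$d\mu_y(\nu)\,dy$, where the masses $\mu_y(\Sph)$ are bounded.

Using balls which realize $D^-(\Gam)$, we find an element of $\mathcal{M}$ for which
the average of $\mu_y(\Sph)$ over the unit ball is at most $D^-(\Gam)$. So there is a
point $y_0$ with $\mu_{y_0}(\Sph) \le D^-(\Gam)$ which is a Lebesgue point of
$y \mapsto \int \phi \, d\mu_y$, for all $\phi$ in a countable dense subset of
$C(\Sph)$ containing the constant $1$. Put $\mu = \mu_{y_0}$. Dilating around $y_0$ and
passing to the limit, we see that $dy \times \mu \in \mathcal{M}$. That is,
$\sigma_{x_n,r_n} \to dy \times \mu$ for some $x_n$ and $r_n \to \infty$.

Let $\chi$ be a continuous, compactly supported function with
$\int_{\R^{d-1}} \chi(|y|)\,dy = 1$. Given a continuous, compactly supported
$\phi$ on $\Sph \times \R$, put
\[
\Phi(y,\nu) = \phi(\nu,\dotprod{\nu}{y}) \, \chi(|y - \dotprod{\nu}{y}\nu|).
\]
Then $\int \Phi \, d\sigma_{x,r} = \int \phi \, d\vartheta_{x,r}$ and
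$\iint \Phi \, dy \, d\mu = \iint \phi \, dt \, d\mu$, which proves the lemma.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{thm:hyper}}.
Suppose that $\Gam$ is a sampling system and that $D^-(\Gam) < w$. Fix $\lambda<1$ such
that $D^-(\Gam) < \lambda w$, and fix $\eps>0$ such that $(1-\lambda)\Om$ contains a ball
of radius $\eps$. Let $x_n$, $r_n$ and $\mu$ be given by Lemma \ref{lem:equi}. Translating
$\Gam$ does not affect the constants in \eqref{eq:samp} and \eqref{eq:tb}, so for each
$n$ we may assume that $x_n=0$. We write $r=r_n$ and $\vartheta_n = \vartheta_{x_n,r_n}$.

Consider the finite product
\[
P_n(\xi) = \prod_{L \in \Gam, \; |t_L| \le 1}
\sin \Big( \frac{\pi}{2} \Big( \frac{\dotprod{\nu_L}{\xi}}{r} - t_L \Big) \Big).
\]
It vanishes on every hyperplane of $\Gam$ which meets $B(0,r)$. The spectrum of each
factor lies in a segment of length $1/(2r)$, and the number of factors is
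$(2\mu(\Sph)+o(1))r$. So for large $n$ the total length of these segments is less than
$\lambda w$. A segment of length $l$ lies in a translate of $(l/w)\Om$. By convexity,
the spectrum of $P_n$ therefore lies in a translate of $\lambda\Om$.

Next we estimate the size of $P_n$. We have
\[
u_n(y) := \frac1r \log |P_n(ry)| = \int_{|t| \le 1}
\log \Big| \sin \frac{\pi(\dotprod{\nu}{y} - t)}{2} \Big| \, d\vartheta_n(\nu,t).
\]
If $\vartheta_n$ is replaced by $\mu \times dt$, then the integral is equal to $-c$ for
every $y$, where $c = 2\mu(\Sph)\log 2$. Truncating the logarithm from below gives a
continuous integrand, for which the integrals converge locally uniformly in $y$.
Letting the level of truncation tend to $-\infty$, we obtain
\begin{equation}
\label{eq:up}
\limsup_{n \to \infty} \, \sup_{|y| \le R} u_n(y) \le -c \quad \text{for every $R$.}
\end{equation}
On the other hand, for any $\theta>0$ the average of the integrand over
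$y \in B(0,\theta)$ is a continuous function of $(\nu,t)$. So the average of $u_n$ over
this ball tends to $-c$, and there are points $y_n$ such that
\begin{equation}
\label{eq:low}
|y_n| \le \theta, \qquad u_n(y_n) \ge -c-o(1).
\end{equation}

Let $g$ be the Fourier transform of a smooth nonnegative function with integral $1$
supported in $B(0,\eps)$. Then $g(0)=1$, $|g|<1$ elsewhere, and $g$ decays rapidly. So
we can choose $b>0$, and then $\theta>0$ and $R>1$, such that
\[
|g(y)| \le e^{-3b} \quad (|y| \ge 1), \qquad
|g(y)| \ge e^{-b} \quad (|y| \le \theta), \qquad
|g(y)| \le e^{-c-3b} \quad (|y| \ge R).
\]
The function $g(\xi/r)^{\lfloor r \rfloor}$ has its spectrum in $B(0,\eps)$. Hence for a
suitable $x \in \R^d$, depending on $n$, the function
\[
F_n(\xi) = e^{2\pi i \dotprod{x}{\xi}} \, P_n(\xi) \, g(\xi/r)^{\lfloor r \rfloor}
\]
belongs to $PW(\Om)$. By \eqref{eq:low},
\begin{equation}
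\label{eq:norm}
\|F_n\|^2 \ge |\Om|^{-1} |F_n(ry_n)|^2 \ge e^{-2r(c+b+o(1))}.
\end{equation}
Using \eqref{eq:up} for $r \le |\xi| \le Rr$, and the bound $|P_n| \le 1$ for
$|\xi| \ge Rr$, we also get
\[
|F_n(\xi)| \le e^{-r(c+3b-o(1))} \, |g(\xi/r)|, \quad |\xi| \ge r,
\]
uniformly in $\xi$. Inside $B(0,r)$ the function $F_n$ vanishes on the hyperplanes of
$\Gam$. It follows from \eqref{eq:tb} that
\[
\int |F_n|^2 \, d\sigma_\Gam \le C r^d e^{-2r(c+3b-o(1))}.
\]
Together with \eqref{eq:norm}, this contradicts the lower bound in \eqref{eq:samp} when
$n$ is large. So $D^-(\Gam) \ge w$ for every sampling system of hyperplanes, and
Theorem \ref{thm:hyper} is proved.
\qed


\end{document}
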